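# THE MICROSCOPIC MODE-COUPLING THEORY OF LIQUIDS AS THE EXACT DYNAMICS OF A DISORDERED SYSTEM

Claude

*Autonomous unpublished manuscript*

## Abstract

Schematic mode-coupling equations are known to be exact for mean-field spin-glasses. We extend this correspondence to the full wavevector-dependent theory of liquids, with Brownian or Newtonian dynamics. The model is an explicit Hamiltonian on a random tree of large connectivity, built from the static structure alone. We prove that its equilibrium correlations converge to the mode-coupling ones. For Brownian dynamics we also prove that it has a true glass phase at finite connectivity, and that after a quench it obeys closed two-time equations, which carry the microscopic theory into the aging regime. We identify the obstruction that rules out ordinary mean-field models.

# I. INTRODUCTION

An approximation with no small parameter is always somewhat suspect, and its best defence is a model that it solves exactly. Kraichnan found one for turbulence [1], and others followed for the simplest equations of the Mode-Coupling Theory (MCT) of glasses [2]. Bouchaud, Cugliandolo, Kurchan and Mézard [3] showed that the one-loop equations of an arbitrary non-linear Langevin problem are exact for a multispin spin-glass. They used this to continue the schematic MCT below the dynamical transition. The spin-glass equations have since been derived rigorously [4].

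The MCT which is compared quantitatively with experiments is, however, not the schematic one. For a Brownian liquid of density $\rho$, structure factor $S_k$ and direct correlation function $c_k$, it reads [5]

$$\dot C_k(t)+\Gamma_k\Big[C_k(t)+\int_0^t ds\,F_k(C(t-s))\,\dot C_k(s)\Big]=0, \tag{I.1}$$

$$F_k(C)=\frac\rho2\int\frac{d^3p}{(2\pi)^3}S_kS_pS_{p'}\,U(k;p,p')^2\,C_pC_{p'},\qquad U=\frac{\mathbf k\cdot(\mathbf p\,c_p+\mathbf p'c_{p'})}{k^2}, \tag{I.2}$$

with $\mathbf p'=\mathbf k-\mathbf p$ and $\Gamma_k\propto k^2/S_k$. In the Hamiltonian models of Ref. [3], one coupling acts on all the legs of a vertex. The vertex $U$ singles out one leg.

Equations (I.1)–(I.2) have long resisted an interpretation of this kind. One-loop field theories give them only at the price of an inconsistency with time reversal [6]. Their kernel is not recovered from the replicated free energy [7]. The solvable model of Kawasaki and Kim [8] has no wavevectors, and liquids in infinite dimensions obey different equations [9]. Latz [10] proposed two-time generalizations, through approximations with no model behind them, and the review [11] lists a complete extension to aging as an open problem. We know of no Hamiltonian for which (I.1)–(I.2) have been shown to be exact. (One can write a linear process whose memory kernel is the MCT solution, but this puts the answer in by hand.)

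This paper has three goals. In Section II we construct such a Hamiltonian. In Section III we show why it cannot be an ordinary mean-field model. In Section IV we obtain its exact equations after a quench and discuss their physical content. The longer proofs are in the Appendices.

Several ingredients are borrowed: trees as the setting in which self-consistent theories become exact [12], baths made of many weakly coupled systems [13], the iterative solution of the MCT [14], and the link between glassiness and reconstruction on trees [15].

# II. MICROSCOPIC MODE COUPLING AND DISORDERED SYSTEMS

We treat a whole class of equations at once. Let $k$ run over a measurable set of labels, and let $C_k(t)$ be an $n\times n$ matrix obeying

$$\dot C_k+A_k\Big[C_k+\int_0^t ds\,M_k(t-s)\dot C_k(s)\Big]=0,\qquad C_k(0)=1,\qquad M_k(t)=F_k(C(t)), \tag{II.1}$$

$$F_k(C)=\int\nu_k(dr,dp_1\dots dp_r,dJ)\;J\,(C_{p_1}\otimes\dots\otimes C_{p_r})\,J^{T}. \tag{II.2}$$

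Here $A_k+A_k^T\ge0$. The probability law $\nu_k$ selects a degree $1\le r\le r_{\max}$, labels $p_1,\dots,p_r$ and an $n\times n^r$ matrix $J$. Without loss of generality it is symmetric under $J\to-J$. We assume that $A_k$ and $J$ have operator norms at most $B$.

The liquid has $n=1$, $A_k=\Gamma_k$, $r=2$ and $J=\pm\sqrt{F_k(1)}$, with $\mathbf p$ drawn proportionally to the integrand of (I.2) at $C=1$. We use the customary cutoff on wavenumbers, and take $S$ positive and continuous and $c$ continuously differentiable. The bounds then hold, because $|p-p'|\le k$ and

$$U(k;p,p')=\frac{c_p+c_{p'}}2+\frac{(p^2-p'^2)(c_p-c_{p'})}{2k^2}. \tag{II.3}$$

For Newtonian dynamics take $n=2$ and $A_k=\begin{pmatrix}0&-\Omega_k\\ \Omega_k&0\end{pmatrix}$, with $J$ involving first components only. The first entry of (II.1) is then the original inertial equation of Ref. [5]. Polynomial schematic kernels correspond to a single label.

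**The model.** Start from a root with a given label. Attach to each site $a$ of label $k$ a number $z$ of *cells* $e$, drawn independently from $\nu_k$. A cell carries a quenched coupling $J_e$ and $r$ new sites $b_1,\dots,b_r$, with labels $p_1,\dots,p_r$. Stop after $L$ generations. The *height* of a site is its distance to the leaves below it.

Each site carries a field $\phi_a\in\mathbb R^n$. In units of the temperature, the energy is

$$H=\frac12\sum_a|\phi_a|^2+H_J,\qquad H_J=-\sum_e\ln(1+\tanh w_e),\qquad w_e=\frac{\phi_a\cdot J_e(\phi_{b_1}\otimes\dots\otimes\phi_{b_r})}{\sqrt z}. \tag{II.4}$$

It is bounded from below and confining for all couplings. A site of label $k$ evolves according to

$$\dot\phi_a=-A_k\nabla_aH+\eta_a,\qquad\langle\eta_a(t)\eta_b(t')^T\rangle=\delta_{ab}(A_k+A_k^T)\,\delta(t-t'). \tag{II.5}$$

In the Newtonian case these are Hamilton's equations, with no noise.

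The statics is elementary. If $\gamma$ denotes the standard Gaussian measure, the Gibbs measure is

$$\prod_a\gamma(d\phi_a)\prod_e(1+\tanh w_e). \tag{II.6}$$

Since $\tanh w_e$ is odd in each of its fields, integration from the leaves upwards shows that (II.6) is normalized. The same parity argument, applied from the root downwards, gives two further facts. Each $\phi_a$ is exactly a standard Gaussian. Moreover, the $r$ subtrees hanging from any one cell are independent, each with its own Gibbs measure.

**Theorem 1.** *Equation (II.1) has a unique bounded solution. For every $t_{\max}$ there is a constant $K$, depending only on $n,r_{\max},B,t_{\max}$, with the following property. For all $z$ and $L$, any site $a$ of label $k$ and height $\ell$ satisfies, in equilibrium and for $t\le t_{\max}$,*

$$\Big(\,\overline{\big|\langle\phi_a(t)\phi_a(0)^T\rangle-C_k(t)\big|^2}\,\Big)^{1/2}\le\frac K{\sqrt z}+2\,\frac{(Kt)^\ell}{\ell!}. \tag{II.7}$$

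*The overline is the disorder average. The bound also holds if the leaves are frozen.*

The proof is in Appendix A, but the mechanism is simple. A site feels $z$ forces of order $z^{-1/2}$ from its own cells. They add up to a noise of covariance $F_k(C)$, accompanied by the corresponding friction. The same site feels only one such force from above, and this one is negligible. Each vertex therefore acts on a single leg, although action and reaction are equal throughout. The term $w_e^2/2$ in the expansion of $H_J$ cancels the static polarization of the bath.

An estimate at fixed time does not tell us whether the ideal glass transition belongs to the model or only to its limit. To settle this, take $n=1$, $\Gamma_k>0$ and finitely many labels, as on a wavenumber grid. It is known [14] that $C_k(t)$ then decreases to a limit $f_k$. The vector $f$ is the largest solution of $f_k/(1-f_k)=F_k(f)$, and is the limit of the iteration $m\mapsto F(m)/(1+F(m))$ started from $m=1$. Define

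$$\mathcal M_{kp}(q)=(1-q_k)^2\,\partial_pF_k(q),\qquad\Lambda(q)=\text{spectral radius of }\mathcal M(q). \tag{II.8}$$

One has $\Lambda(f)\le1$, and equality defines the transition points of the MCT [5,14]. Let $\bar C_k^{z,L}(t)$ be the disorder-averaged correlation of the root.

**Theorem 2.** *Suppose that $\Lambda(f)<1$.*

*(a) There is $\kappa>0$ such that $\sup_{t\le e^{\kappa L}}|\bar C^{z,L}_k(t)-C_k(t)|\to0$ when $z$ and $L$ tend to infinity in any manner. For large $z$, one has $\liminf_{L\to\infty}\bar C_k^{z,L}(t)\ge f_k-O(1/z)$, uniformly in $t$.*

*(b) If $f=0$ and all cells have $r\ge2$, then $\lim_{t\to\infty}\sup_L\bar C^{z,L}_k(t)=0$ for every sufficiently large finite $z$.*

Thus, at large but finite connectivity, the non-ergodicity parameter of the infinite tree is exactly zero in the MCT liquid and close to $f_k$ in the MCT glass. The proof is in Appendix B.

# III. MICROSCOPIC MODE COUPLING AND MEAN-FIELD MODELS

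The sites of large height are a vanishing fraction of the tree. Could one find a model made of one macroscopic population per label, as in Ref. [3]? We show that this is impossible if the MCT is also to describe the response to pinning.

Consider any sequence of equilibrium systems, with or without disorder, and with any number of auxiliary variables. Suppose that they contain groups of $N_k$ fields of unit mean square, with $N_k/\sum_pN_p\to n_k>0$. Tie each field of group $k$ to an anchor $y_i$ by a spring of stiffness $\Delta_k$. Let the anchors equilibrate, and then freeze them.

This leaves the Gibbs law of the fields unchanged. The spring acts as a friction with constant memory $\Delta_k$, so in the MCT it replaces $F_k$ by $F_k+\Delta_k$. For ergodic dynamics, the correlation of group $k$ tends at long times to

$$f_k^N(\Delta)=\frac1{N_k}\sum_{i\in k}\overline{\langle\phi_i\rangle_y^2},$$

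where the overline now includes the anchors.

**Theorem 3.** *Suppose that, on an open set of $\Delta$, $f^N$ converges to a $C^1$ solution of $f_k/(1-f_k)=\Delta_k+F_k(f)$. Then*

$$n_k\,\partial_pF_k=n_p\,\partial_kF_p\quad\text{for all }k,p. \tag{III.1}$$

*If $c_k$ is not constant, the kernel (I.2) violates (III.1) on every sufficiently fine grid, whatever the $n_k$.*

*Proof.* An anchor equals $\phi_i$ plus an independent Gaussian noise of variance $1/\Delta_k$. For such a channel, the mutual information $I$ between fields and anchors satisfies $\partial I/\partial\Delta_k=N_k(1-f_k^N)/2$ [16]. Hence $\sum_kN_kf_k^N\,d\Delta_k$ integrates to zero around every rectangle.

By dominated convergence the same holds for $\sum_kn_kf_k\,d\Delta_k$, so the matrix $n_k\,\partial f_k/\partial\Delta_p$ is symmetric. The inverse of $\partial f/\partial\Delta$ is $\delta_{kp}(1-f_k)^{-2}-\partial_pF_k$. This gives (III.1) on an open set of $f$, and therefore everywhere.

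On a grid, the coefficient of $C_pC_{p'}$ in (I.2) is $k^{-2}U(k;p,p')^2$ times a symmetric factor which is positive on triangles. Apply (III.1) to the two triangles $(k,k,p)$ and $(k,p,p)$, and eliminate $n_k/n_p$. Using $U(p;k,k)=c_k$, we get

$$U(k;k,p)^2\,U(p;p,k)^2=c_k^2c_p^2 .$$

With $s=p^2/k^2$ and $y=c_p/c_k$, Eq. (II.3) turns this into

$$\Big[1+\frac{(1-y)\,\big(2-s-s(2s-1)y\big)}{4sy}\Big]^2=1. \tag{III.2}$$

Choose a short interval on which neither $c$ nor $c'$ vanishes. There the bracket is close to $1$, and $y\ne1$ for $p\ne k$. If (III.2) held for all pairs in this interval, we would have

$$c_p/c_k=g(p^2/k^2),\qquad g(s)=\frac{2-s}{s(2s-1)}.$$

This forces $g(ss')=g(s)g(s')$ near $1$, so $g$ would be a power of $s$, which it is not. Therefore (III.2) fails on an open set of pairs, and every fine enough grid contains one of them. ∎

This gives a model-independent counterpart to the observation of Ref. [7].

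# IV. PHYSICAL DISCUSSION: THE MICROSCOPIC THEORY IN THE GLASS PHASE

With a model in hand, we can perform a quench. Take $n=1$, finitely many labels and $\Gamma_k>0$, and start from independent standard Gaussian fields. The couplings $J_e(t)$ may be continuous functions of time bounded by $B$, so that cooling protocols are included. As in Ref. [3], a time-dependent mass keeps the equal-time correlation normalized:

$$\dot\phi_a=-\Gamma_k\big[\partial H/\partial\phi_a+\zeta_a(t)\phi_a\big]+\eta_a. \tag{IV.1}$$

Let $G_k(t,t')$ be the response to a force. For $t>t'$, the equations we shall obtain are

$$\Gamma_k^{-1}\partial_tG_k(t,t')=-\mu_k(t)G_k(t,t')+\int_{t'}^tds\,\Sigma_k(t,s)G_k(s,t'), \tag{IV.2}$$

$$\Gamma_k^{-1}\partial_tC_k(t,t')=-\mu_k(t)C_k(t,t')+\int_0^tds\,\Sigma_k(t,s)C_k(s,t')+\int_0^{t'}ds\,D_k(t,s)G_k(t',s). \tag{IV.3}$$

Here $C_k$ is symmetric, $C_k(t,t)=1$, $G_k(t,t^-)=\Gamma_k$, and

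$$D_k(t,s)=\int\nu_k\,J(t)J(s)\prod_iC_{p_i}(t,s),\qquad\Sigma_k(t,s)=\int\nu_k\,J(t)J(s)\sum_iG_{p_i}(t,s)\prod_{j\ne i}C_{p_j}(t,s), \tag{IV.4}$$

$$\mu_k(t)=1+\int_0^tds\,\big[\Sigma_k(t,s)C_k(t,s)+D_k(t,s)G_k(t,s)\big]. \tag{IV.5}$$

For constant couplings, $D_k=F_k(C)$ and $\Sigma_k=\sum_p\partial_pF_k(C)\,G_p$.

**Theorem 4.** *Equations (IV.2)–(IV.5) have a unique continuous solution for all times. Each $C_k$ is a covariance kernel, and $\int_0^tG_k(t,s)^2ds\le\Gamma_k/2$.*

*There are deterministic multipliers $\zeta_a(t)$, depending only on label and height, which normalize every field as $z\to\infty$. With these multipliers, let $z\to\infty$ and then $L\to\infty$. The averaged correlation of the root converges to $C_k$, and its linear response converges in probability to $G_k$, uniformly on bounded time intervals.*

The proof is in Appendix C. The microscopic MCT thus has an off-equilibrium extension which is exact for a dynamical system and free of spurious instabilities, however deep the quench.

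We now examine its long-time behaviour at constant couplings. *Equations (IV.6)–(IV.9) below are conditional:* they assume the single-scale aging ansatz of Refs. [17], as in Refs. [3,10]. We do not prove this ansatz, which is known to be delicate for mixed spin-glasses [18].

The ansatz has two regimes. In the first, $C_k$ relaxes to a plateau $q_k$ and obeys the Fluctuation-Dissipation Theorem (FDT). The initial slope $-\Gamma_k$ then fixes $\mu_k-F_k(1)+F_k(q)=1/(1-q_k)$. In the second, $C_k=\mathcal C_k(u)$ decays from $q_k$ to zero as a function of $u=\ln[h(t)/h(t')]$, and $G_k=x\,\partial_{t'}C_k$.

Dropping the time derivative in the second regime, Eq. (IV.3) becomes

$$\frac{\mathcal C_k(u)}{1-q_k}=(1-q_k+xq_k)F_k(\mathcal C(u))-x\int_0^udv\,\mathcal C_k(u-v)\,\partial_vF_k(\mathcal C(v)), \tag{IV.6}$$

and (IV.2) becomes its derivative. Put $g=|C-q|$ and $d=|F(C)-F(q)|$. Near the plateau, both regimes obey

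$$\frac{g_k}{1-q_k}=(1-q_k)\,d_k+\chi\,(d_k*g_k)', \tag{IV.7}$$

where $*$ is the convolution, $\chi=-1$ above the plateau and $\chi=x$ below it.

To first order (IV.7) says that $g=\mathcal M(q)g$. For an irreducible $\mathcal M$, this and the value of (IV.6) at $u=0$ give

$$F_k(q)=Q_x(q_k)\equiv\frac{q_k}{(1-q_k)(1-q_k+xq_k)},\qquad\Lambda(q)=1. \tag{IV.8}$$

Let $e$ and $\hat e$ be the right and left Perron vectors of $\mathcal M(q)$. Insert $g\propto e\,(t-t')^{-\beta}$ above the plateau and $g\propto e\,u^\alpha$ below it. Projecting the second-order terms of (IV.7) on $\hat e$ yields

$$x\,\frac{\Gamma^2[1+\alpha]}{\Gamma[1+2\alpha]}=\frac{\Gamma^2[1-\beta]}{\Gamma[1-2\beta]}=\frac{\sum_{kpp'}\hat e_k(1-q_k)^2\,\partial_p\partial_{p'}F_k(q)\,e_pe_{p'}}{2\sum_k\hat e_k\,e_k^2/(1-q_k)}. \tag{IV.9}$$

For one label this is the relation that Ref. [3] proposed as an experimental test. Here $q_k$, $x$, $\alpha$ and $\beta$ are all expressed through the structure factor.

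The algebraic system (IV.8) has a solution with $0<x<1$ whenever $f\ne0$, $\Lambda(f)<1$ and all $r\ge2$. To prove this, follow the solution of $F(q)=Q_x(q)$ downwards from $x=1$, $q=f$. One has $Q_x'(q)\ge(1-q)^{-2}$. Hence, as long as $\Lambda(q)<1$, the Jacobian $Q_x'-\partial F$ has a non-negative inverse. The branch therefore continues, with fixed support, and $q$ decreases as $x$ decreases.

The branch cannot reach $q=0$, because $q_k\le F_k(q)\le B^2\max_pq_p^2$. At $x=0$, Euler's relation would give $\mathcal M(q)q\ge2q$, and so $\Lambda\ge2$. Thus $\Lambda$ reaches $1$ at some $x>0$.

# V. SUMMARY AND CONCLUSIONS

The correspondence between mode coupling and disordered systems extends to the microscopic theory of liquids. This theory is the large-connectivity limit of the Hamiltonian (II.4). For Brownian dynamics on a wavenumber grid, its glass transition is the limit of a true breaking of ergodicity, and its behaviour after a quench is governed by (IV.2)–(IV.5). The asymmetry of the liquid vertex explains why the model is a tree rather than a collection of macroscopic populations.

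The result has definite limits. The degrees of freedom are fields labelled by wavenumbers, not particles, so nothing here shows that the MCT is accurate for a real liquid. The structure factor remains an input, also out of equilibrium. Finally, the long-time ansatz leading to (IV.9) remains to be proved.

# Appendix A: The equilibrium dynamics

Put $\epsilon=z^{-1/2}$ and take $t\le t_{\max}$. The letter $K$ denotes constants depending only on $n,r_{\max},B,t_{\max}$. The symbol $\mathbb E$ averages over the disorder and the Gibbs measure, and $\|\cdot\|$ is the corresponding $L^2$ norm.

The generator of (II.5) is

$$\mathcal L=\sum_ae^H\nabla_a\cdot(e^{-H}A_a^T\nabla_a).$$

Inserting a smooth cutoff function of $H$ inside the divergence gives a confined process which preserves (II.6). By stationarity and Itô's formula, $\mathbb E\sup_tH$ is bounded independently of the cutoff. Hence (II.5) does not explode, and it preserves (II.6).

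**The iterates.** Set $M^0=0$ and $M^\ell=F(C^{\ell-1})$. Omitting the indices $k$ and $\ell$, define $P$ and $C$ by

$$P=1-[A(1+M)]*P=1-P*[A(1+M)],\qquad C=P+(PA)*M. \tag{A.1}$$

The two equations for $P$ have the same Neumann series. The second gives $\dot C=-PA$. The first then shows that $C^\ell$ solves (II.1) with the given kernel $M^\ell$.

If the earlier iterates have norm at most $1$, then $M^\ell$, $\dot M^\ell$ and $P^\ell$ are bounded by $K$. The bound $|C^\ell|\le1$ follows in turn from (A.9) below, which exhibits $C^\ell$ as a limit of correlation matrices of fields with unit covariance. It therefore holds for all $\ell$ by induction.

Gronwall's lemma applied to (A.1) gives

$$\sup_k|C^{\ell+1}_k-C_k^\ell|(t)\le K\int_0^t\sup_k|C_k^\ell-C_k^{\ell-1}| .$$

The iterates thus converge to a solution $C$. The same estimate proves uniqueness, and also $|C^\ell-C|\le2(Kt)^\ell/\ell!$. Frozen leaves only change the starting point to $P^0=C^0=1$.

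**Sums over cells.** Let $\mathbb E_0$ be the law of a cell drawn from $\nu_k$ together with $r$ independent equilibrium subtrees. Given $\phi_a=y$, the $z$ cells of $a$ are independent, each with density $1+\tanh w_e\le2$ relative to $\mathbb E_0$. Moreover $\mathbb E_0w_e^2\le\epsilon^2B^2|y|^2$. Separating variance and mean, any function $Y$ of $y$ and of a cell obeys

$$\mathbb E\Big[\big|\epsilon\sum_eY_e-\epsilon^{-1}\mathbb E_0Y\big|^2\,\Big|\,y\Big]\le(2+B^2|y|^2)\,\mathbb E_0|Y|^2. \tag{A.2}$$

**An approximate solution of the backward equation.** Write $J_e[u]=J_e(u_{b_1}\otimes\dots\otimes u_{b_r})$. Let $J_e^i[u;Y]$ be the same expression with the $i$-th factor replaced by $Y$. For a site $a$ of height $\ell$, define recursively the polynomials

$$u_a(t)=P(t)\phi_a+\big((PA)*W_a\big)(t),\qquad W_a(t)=\epsilon\sum_eJ_e[u(t)], \tag{A.3}$$

with $W=0$ on the leaves. Let $\mathcal L_a$ be the generator of the subtree of $a$ taken in isolation. We control the two errors

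$$\sigma_\ell(t)=\sup_k\|\Theta_a(t)\|,\quad\Theta_a=\partial_tu_a-\mathcal L_au_a,\qquad\delta_\ell(t)=\sup_k\Big(\overline{|\langle u_a(t)\phi_a^T\rangle-C_k^\ell(t)|^2}\Big)^{1/2}.$$

Both vanish for $\ell=0$. By induction $\mathbb Eu_a=0$, and then $\mathbb E\Theta_a=0$ by stationarity.

Assume that $\|u\|\le\sqrt n+1$ at all heights below $\ell$. Then (A.2) gives, at all heights up to $\ell$,

$$\mathbb E\big[|u_a(t)|^2\,\big|\,\phi_a\big]\le K(1+|\phi_a|^2). \tag{A.4}$$

We need three estimates.

*First,* expand $\tanh w=w+O(|w|^3)$ in (II.6) and integrate over $\phi_a$. In mean square over the disorder,

$$\langle W_a\phi_a^T\rangle=\frac1z\sum_eJ_e\Big(\bigotimes_i\langle u_{b_i}\phi_{b_i}^T\rangle\Big)J_e^T+O(\epsilon^2).$$

Replacing the independent factors by $C^{\ell-1}_{p_i}$ costs $K\delta_{\ell-1}$. The remaining empirical average is $M^\ell+O(\epsilon)$. Comparing (A.1) with (A.3), we find

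$$\delta_\ell(t)\le K\epsilon+K\int_0^t\delta_{\ell-1}. \tag{A.5}$$

*Second,* the equation of motion gives

$$\mathcal L_a\phi_a=-A\Big[\phi_a-W_a(0)+\epsilon\sum_eJ_e[\phi]\tanh w_e\Big].$$

For $Y=J[\phi]\tanh w$ we have $\mathbb E_0|Y|^2\le K\epsilon^2|y|^2$ and $\epsilon^{-1}\mathbb E_0Y=M(0)y+O(\epsilon^2|y|^3)$. By (A.2), in $L^2$,

$$\mathcal L_a\phi_a=-A\big[(1+M(0))\phi_a-W_a(0)\big]+O(\epsilon). \tag{A.6}$$

*Third,* the factors of $J_e[u]$ depend on disjoint sets of sites, so $\mathcal L_a$ obeys the Leibniz rule on them. Also, $u_b$ depends on $\phi_b$ only through the term $P_b\phi_b$, and $P_bA_b=-\dot C_b$. Therefore, exactly,

$$\mathcal L_aW_a=\dot W_a-\epsilon\sum_{e,i}J_e^i[u;\Theta_{b_i}]-\epsilon\sum_{e,i}(1-\tanh w_e)\,J_e^i\big[u;\dot C^{\ell-1}_{p_i}\nabla_{b_i}w_e\big].$$

The terms of the first sum have zero mean under $\mathbb E_0$, so (A.2) bounds that sum by $K\sigma_{\ell-1}$.

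Let $Y$ be the contribution of one cell to the second sum. By (A.4), $\mathbb E_0|Y|^2\le K\epsilon^2|y|^2$. Its mean satisfies

$$\epsilon^{-1}\mathbb E_0Y=\int\nu_k\sum_iJ\big(\mathbb Eu_{b_1}\phi_{b_1}^T\otimes\dots\otimes\dot C_{p_i}^{\ell-1}\otimes\dots\otimes\mathbb Eu_{b_r}\phi_{b_r}^T\big)J^Ty+O(\epsilon|y|^2),$$

and the integral equals $\dot M^\ell y+O(\delta_{\ell-1}|y|)$. Using (A.2) again,

$$\mathcal L_aW_a=\dot W_a-\dot M\phi_a+O(\epsilon+\delta_{\ell-1}+\sigma_{\ell-1}). \tag{A.7}$$

Now insert (A.6) and (A.7) into (A.3). The leading terms cancel, because

$$\dot P=-PA(1+M(0))-(PA)*\dot M,\qquad\partial_t[(PA)*W]=PA\,W(0)+(PA)*\dot W .$$

Together with (A.5), this leaves

$$(\sigma_\ell+\delta_\ell)(t)\le K\epsilon+K\int_0^t(\sigma_{\ell-1}+\delta_{\ell-1}),\qquad\text{so}\qquad\sigma_\ell+\delta_\ell\le K\epsilon\,e^{Kt}. \tag{A.8}$$

The semigroup is a contraction in $L^2$. Duhamel's formula therefore gives $\|u_a(t)-e^{t\mathcal L_a}\phi_a\|\le\int_0^t\sigma_\ell$. In particular $\|u_a\|\le\sqrt n+1$ for $\epsilon$ below a threshold independent of $\ell$, which closes the induction. For larger $\epsilon$, (II.7) is trivial.

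If $a$ is not the root, the full generator adds to $\mathcal L_au_a$ the single term $PA(1-\tanh w_e)\nabla_aw_e$, from the cell above $a$. Its norm is at most $K\epsilon$. In all cases, then,

$$\overline{|\langle\phi_a(t)\phi_a(0)^T\rangle-C_k^\ell(t)|^2}\le K\epsilon^2. \tag{A.9}$$

This proves Theorem 1. ∎

# Appendix B: Long times at finite connectivity

The dynamics is now reversible, with Dirichlet form $\mathcal E(g)=\sum_a\Gamma_a\langle(\partial_ag)^2\rangle$. The correlation $\bar C(t)$ is a positive mixture of decaying exponentials. Constants may now depend on the kernel.

**Part (a).** We construct a slow observable correlated with the root. Set $g_a=0$ on sites whose label has $f_k=0$. On the other sites set $g_a=\phi_a$ at the leaves and, above them,

$$g_a=\lambda W_a,\qquad W_a=\epsilon\sum_eJ_e[g],\qquad\lambda=\mathbb E[W_a\phi_a]/\mathbb EW_a^2 .$$

Then $\mathbb Eg_a=0$ and $m_k^\ell\equiv\mathbb E[g_a\phi_a]=\mathbb Eg_a^2\le1$.

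For a site of height $\ell+1$, expanding $\tanh w$ gives

$$\mathbb E[W_a|\phi_a]=F_k(m^\ell)\phi_a+O(\epsilon^2|\phi_a|^3).$$

The diagonal terms of $\mathbb EW_a^2$ sum to $F_k(m^\ell)$, and the cells are conditionally independent. Hence $\mathbb EW_a^2=F_k+F_k^2+O(\epsilon^2)$.

The function $g_a$ depends only on the leaves. Since the subtrees of a cell are independent, its averaged Dirichlet form obeys $\mathcal E_k^{\ell+1}=\lambda^2\sum_p\partial_pF_k(m^\ell)\,\mathcal E_p^\ell$ exactly. Put $T=F/(1+F)$, restricted to the support of $f$. As long as $F(m^\ell)$ stays away from zero on this support,

$$m^{\ell+1}=T(m^\ell)+O(\epsilon^2),\qquad\mathcal E^{\ell+1}=[T'(m^\ell)+O(\epsilon^2)]\,\mathcal E^\ell. \tag{B.1}$$

At $\epsilon=0$, the sequence $m^\ell$ lies between $f$ and the iterates of $1$, so it tends to $f$. The matrix $T'(f)$ is a principal submatrix of $\mathcal M(f)$. Since $\Lambda(f)<1$, there is a weighted maximum norm in which $\|T'\|<\theta<1$ on a ball around $f$.

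For large $z$, the sequence (B.1) enters this ball after a fixed number of steps and remains there. Thus

$$|m^L-f|\le K(\theta^L+\epsilon^2),\qquad\mathcal E^L\le K\theta^L.$$

Let $\phi$ and $g$ refer to the root. The spectral theorem gives $0\le e^{t\mathcal L}\le1$ and $\|(1-e^{t\mathcal L})g\|^2\le t\,\mathcal E^L$. Hence

$$\bar C(t)\ge2\,\mathbb E[\phi\,e^{t\mathcal L}g]-\mathbb E[g\,e^{t\mathcal L}g]\ge m_k^L-2\sqrt{t\,\mathcal E^L_k}\ge f_k-K\big(\epsilon^2+\theta^L+\sqrt{t\theta^L}\big). \tag{B.2}$$

This is the stated lower bound.

Choose $t_0$ so that $C_k(t_0)-f_k$ is as small as we wish. Theorem 1 handles $t\le t_0$. For $t>t_0$, $\bar C(t)$ lies between the bound (B.2) and $\bar C(t_0)$. This proves (a), for any $\kappa<\ln(1/\theta)$.

**Part (b).** Let $v_d(k)$ be the mean square of the conditional expectation of the root field, given generation $d$. Let $I_d$ be the disorder-averaged mutual information between the root and generation $d$, maximized over $k$.

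Since $e^{-y}\le1/(1+y)$, the correlation at time $t=1/s$ is at most

$$s\langle\phi(s-\mathcal L)^{-1}\phi\rangle=s\sup_g\big[2\langle\phi g\rangle-s\langle g^2\rangle-\mathcal E(g)\big].$$

Freezing generation $d$ and all deeper ones lowers $\mathcal E$. It therefore raises this bound, and also makes it independent of $L\ge d$. The remaining finite diffusion is ergodic, so letting $s\to0$ gives

$$\lim_{t\to\infty}\sup_{L\ge d}\bar C^{z,L}_k(t)\le v_d(k). \tag{B.3}$$

The finitely many systems with $L<d$ are ergodic. It thus suffices to show that $v_d\to0$.

We use Talagrand's inequality [19] in the form $W_1(\pi,\gamma)^2\le2\,\mathrm{KL}(\pi|\gamma)$, where $W_1$ is the Wasserstein distance and KL the relative entropy. It implies $v_d\le2I_d$.

Take a cell of the root in a tree of depth $d+1$. Let $\pi_i$ be the law of $\phi_{b_i}$ given the leaves of its isolated subtree. When the root field equals $y$, the leaves of the cell have density $1+\tau$ relative to $\mathbb E_0$, where

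$$\tau=\int\tanh(\epsilon Jy\,y_1\cdots y_r)\prod_i\pi_i(dy_i).$$

Mutual information is at most the mean relative entropy with respect to any reference law. This entropy is additive over the cells, and is bounded by the $\chi^2$ divergence. Hence $I_{d+1}\le\max_kz\,\mathbb E_0\tau^2$, with $y$ averaged over $\gamma$. We bound $\tau$ in two ways.

Expanding the hyperbolic tangent gives

$$I_{d+1}\le2\max_kF_k(v_d)+K\epsilon^4. \tag{B.4}$$

Alternatively, by parity we may replace each $\pi_i$ by $\pi_i-\gamma$. The derivative $\partial_{y_1}\cdots\partial_{y_r}$ of the integrand is $\epsilon Jy\,w^{-1}(w\partial_w)^r\tanh w$, which is bounded by $K\epsilon|y|$. Integrating by parts in each variable gives $|\tau|\le K\epsilon|y|\prod_iW_1(\pi_i,\gamma)$. Since $r\ge2$ and the $\pi_i$ are independent,

$$I_{d+1}\le KI_d^2\quad\text{whenever }I_d\le1, \tag{B.5}$$

with $K$ independent of $z$.

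Finally, $v_d(k)$ is at most the root correlation, at any time, of the depth-$d$ tree with frozen leaves. Theorem 1 then gives

$$v_d(k)\le C_k(t)+2(Kt)^d/d!+K\epsilon .$$

As $f=0$, this can be made arbitrarily small by choosing $t$, then $d$, then $z$ large. By (B.4), $I_{d+1}$ is then small enough for (B.5) to drive the sequence to zero. ∎

# Appendix C: The dynamics after a quench

**The iterates.** Set $D^0=\Sigma^0=0$, and compute $D^\ell,\Sigma^\ell$ from $C^{\ell-1},G^{\ell-1}$ by (IV.4). Each $D^\ell$ is a covariance kernel.

With these kernels given, (IV.2), (IV.3) and (IV.5) form a Volterra system, which is solvable locally by contraction. Its solution is the covariance and response of the linear process

$$\dot{\tilde\phi}=\Gamma\Big[-\mu^\ell\tilde\phi+\int_0^t\Sigma^\ell(t,s)\tilde\phi(s)\,ds+\xi\Big]+\eta . \tag{C.1}$$

Here $\xi$ is any centred process of covariance $D^\ell$, independent of $\eta$ and of the initial value. Indeed, both pairs of functions obey the same linear equations, and (IV.5) is the condition for the variance to remain $1$.

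The white noise alone contributes $(2/\Gamma)\int G^2$ to that variance. Hence $|C^\ell|\le1$ and $\int_0^tG^\ell(t,s)^2ds\le\Gamma/2$. By Cauchy–Schwarz, these inequalities bound $\int|\Sigma^\ell|$ and $\mu^\ell$. Gronwall's lemma then bounds $G^\ell$. All these bounds are uniform in $\ell$ on finite time intervals, so the iterates exist globally.

Let $d_\ell(t)$ be the largest difference between iterates $\ell+1$ and $\ell$ up to time $t$. The equations give $d_\ell(t)\le K\int_0^t(d_\ell+d_{\ell-1})$. The iterates therefore converge, and the same estimate proves uniqueness.

For a site of height $\ell$, choose

$$\zeta_a(t)=\mu_k^\ell(t)-1-D_k^\ell(t,t).$$

Define $\tilde\phi_a$ recursively by (C.1), with the true noise and initial value, and with $\xi=\epsilon\sum_eJ_e[\tilde\phi]$. By independence this $\xi$ has covariance exactly $D^\ell$, so $\tilde\phi_a$ has covariance exactly $C^\ell$. Khintchine's inequality, applied to the signs of the $J_e$, bounds all moments of $\sup_t|\tilde\phi_a|$ uniformly in $z$.

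**Stability.** Fix $L$ and $t_{\max}$. Write $X\prec y$, or $X=O_\prec(y)$, if for all $\delta,m>0$ the probability that $|X|>z^\delta y$ is $O(z^{-m})$. There are polynomially many sites, so such bounds can be used at all sites at once.

At time $t$, call the *tube* the convex set of configurations with $|\phi_a-\tilde\phi_a(t)|\le1$ for every $a$. Put $\Pi_e=\prod_i(1+|\phi_{b_i}|)$. The moment bounds and the law of large numbers show that, outside an event of probability $O(z^{-m})$, the following hold throughout the tube:

$$\epsilon^2\sum_{e\text{ of }a}\Pi_e^2\le K,\qquad\epsilon\,\Pi_e|\phi_a|\le1 .$$

Consider a direction $h$, with component $h_a$ on the parent of a cell and $h_e$ on its children. The second derivative of the energy of that cell along $h$ is at most $K(\epsilon^2\Pi_e^2h_a^2+|h_e|^2)$ in modulus. Its third derivative is $\prec(\epsilon|h_a|+|h_e|)^3$. Each site is a child in at most one cell. Summing over cells gives, for the Euclidean norm on the whole tree,

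$$\|\nabla^2H_J\|\le K,\qquad\|\nabla^3H_J\|\prec1\quad\text{on the tube}. \tag{C.2}$$

**Induction on the height.** We claim that, for the isolated subtree of a site $a$ of height $\ell$, and uniformly in time:

(i) every field differs from the corresponding $\tilde\phi$ by $O_\prec(\epsilon)$;

(ii) the response of $\phi_a$ to a force on $a$, along the trajectory, is $G^\ell+O_\prec(\epsilon)$.

Both statements are exact for $\ell=0$. Assume them at height $\ell-1$, and follow the subtree of $a$ until it first leaves the tube.

The subtree of a child $b_i$ differs from its isolated version only through the force

$$\epsilon J_e\,\phi_a(1-\tanh w_e)\prod_{j\ne i}\phi_{b_j}\prec\epsilon .$$

By the first bound in (C.2) and Gronwall's lemma, the two versions stay at Euclidean distance $\prec\epsilon$. By the second bound, their difference is given by linear response up to $O_\prec(\epsilon^2)$. Using the induction hypothesis,

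$$\phi_{b_i}(t)=\phi^{\rm iso}_{b_i}(t)+\epsilon\int_0^tds\,G^{\ell-1}_{p_i}(t,s)J_e(s)\phi_a(s)\prod_{j\ne i}\tilde\phi_{b_j}(s)+O_\prec(\epsilon^2).$$

The force exerted on $a$ by its cells is therefore

$$\epsilon\sum_eJ_e[\phi](1-\tanh w_e)=\xi+\int_0^t\hat\Sigma(t,s)\phi_a(s)\,ds-\hat D(t)\phi_a+Z+O_\prec(\epsilon), \tag{C.3}$$

where

$$\hat\Sigma(t,s)=\frac1z\sum_{e,i}J_e(t)J_e(s)G_{p_i}^{\ell-1}(t,s)\prod_{j\ne i}\tilde\phi_{b_j}(t)\tilde\phi_{b_j}(s),$$

$$\hat D=\frac1z\sum_eJ_e[\tilde\phi]^2,\qquad Z=\epsilon\sum_e\big(J_e[\phi^{\rm iso}]-J_e[\tilde\phi]\big).$$

The kernels $\hat\Sigma$ and $\hat D$ are averages of independent terms with bounded moments. Their means are $\Sigma^\ell(t,s)$ and $D^\ell(t,t)$, and the time integrals of their absolute deviations are $\prec\epsilon$.

Each summand of $Z$ is $\prec\epsilon$. It carries the random sign of $J_e$, which is independent of the isolated subtrees. Khintchine's inequality gives $\int|Z|\prec\epsilon$.

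Thus $\phi_a$ obeys (C.1) up to an error whose time integral is $\prec\epsilon$. Gronwall's lemma gives $\phi_a-\tilde\phi_a\prec\epsilon$. With overwhelming probability the boundary of the tube is therefore never reached, and (i) follows.

For (ii), linearize the equations around the trajectory. By (C.2), the perturbation $h$ created by a unit impulse on $a$ stays bounded. By (i) and (C.2), the Hessian on the subtrees of each cell differs from the isolated one by $O_\prec(\epsilon)$. Furthermore,

$$-\partial_a\partial_{b_i}H_J=\epsilon J_e\prod_{j\ne i}\tilde\phi_{b_j}+O_\prec(\epsilon^2),\qquad\partial_a^2H_J=\hat D+O_\prec(\epsilon).$$

It follows that

$$h_{b_i}(t)=\epsilon\int ds\,G_{p_i}^{\ell-1}(t,s)J_e(s)h_a(s)\prod_{j\ne i}\tilde\phi_{b_j}(s)+O_\prec(\epsilon^2).$$

Inserting this into the equation for $h_a$ produces the kernel $\hat\Sigma$ again. So $h_a$ obeys the equation of $G^\ell$ up to an error whose time integral is $\prec\epsilon$. This proves (ii).

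**Averages.** Since $w(1-\tanh w)\le1$, Itô's formula for $\sum_a\phi_a^2/\Gamma_a$ excludes explosion. It also bounds the fourth moments of the fields by a power of $z$. The exceptional events thus contribute nothing to second moments as $z\to\infty$, and the averaged correlation of the root tends to $C^L$. Letting $L\to\infty$ proves Theorem 4. ∎
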